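\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\def\FF{\mathbb{F}}
\def\NN{\mathbb{N}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\OO{\mathcal{O}}
\def\Fq{\FF_q}
\def\Fqbar{\overline{\FF}_q}
\def\RV{\mathrm{RV}}
\def\rv{\operatorname{rv}}
\def\Lhat{\widehat{L}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\begin{document}

\title{The power series field inside its infinite extensions
in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $F = \Fq((t))$ and let $L$ be an infinite algebraic extension of $F$.
We prove a dichotomy for the first-order theory of the valued field $L$
with a predicate for $F$. If $L$ has a separable extension of degree
divisible by the characteristic, this theory is undecidable, and even
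interprets second-order arithmetic. If not, it reduces to the theory of $F$
together with the leading terms of $L$. The Newton-Puiseux field falls under
the first alternative, and the algebraic closure under the second.
Whether $F$ itself is decidable remains open.
\end{abstract}

\section{Introduction}

Let $K$ be an algebraically closed field. In characteristic $0$, the
Newton-Puiseux field
\[
\bigcup_{n=1}^\infty K((t^{1/n}))
\]
is an algebraic closure of $K((t))$. In characteristic $p$ it is perfect, but
it misses the roots of $x^p - x = t^{-1}$. Abhyankar \cite{abh} found these
roots in Hahn's field $K((t^\QQ))$ of series with well-ordered support, and
Kedlaya \cite{ked} (see \cite{ked2} for a correction) identified the whole
algebraic closure within that field.

The main unsolved problem about these fields is logical. Put $F = \Fq((t))$,
with $q$ a power of $p$. No axiomatization or decision procedure is known for
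the first-order theory of $F$; see \cite{af} for recent work on fragments.
Much more is known about large extensions of $F$. Kuhlmann \cite{kuh2} proved
that tame fields such as $\Fq((t^\QQ))$ are decidable, and Ax-Kochen-Ershov
principles have been found for classes of perfect and of deeply ramified
fields \cite{jk, js}. This suggests studying $F$ as Abhyankar and Kedlaya did,
from inside a larger field $L$. The structure to consider is then the
\emph{pair} $(L,F)$, in the language of rings with predicates for $F$ and for
the valuation ring of $L$.

Pairs are usually no harder than their constituents. Keisler \cite{kei} showed
this for an algebraically closed field with a subfield and no valuation. Baur
\cite{bau} and Leloup \cite{lel} obtained such results for separated pairs of
henselian fields, in particular in residue characteristic $0$, whereas Delon
\cite{del} showed that the class of immediate pairs has an undecidable theory.
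All of our pairs are separated. In the other direction, $F$ becomes
undecidable once the set of powers of $t$ is named, by work of Ax,
Becker-Denef-Lipshitz \cite{bdl} and Pheidas \cite{phe}.

We show that being separated is far from enough in characteristic $p$, and we
treat every infinite algebraic extension $L$ of $F$
(Theorem~\ref{thm:main}). If $L$ still has a separable extension of degree
divisible by $p$, then the pair defines the powers of $t$, the coefficients of
a series, and all closed subsets of $F^n$. This applies to the perfect
closure and to the maximal unramified and tame extensions, and also to
transcendental extensions such as the decidable field $\Fq((t^\QQ))$. For a
perfect field of this kind, the single formula
\begin{equation} \label{formula}
\exists y \quad (1 - ax)(y^p - y) = b
\end{equation}
cuts out every clopen subset of $\Fq[[t]]$ as $a$ and $b$ range over $L$.
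If $L$ has no separable extension of degree divisible by $p$, then the pair
satisfies an Ax-Kochen-Ershov principle relative to $F$.

These results fall short of deciding the theory of $F$. They determine when
passing to an algebraic extension adds nothing to that problem beyond leading
terms, and show that every other infinite algebraic extension produces an
undecidable one.

\section{Lemmas}

Unless otherwise stated, $F = \Fq((t))$ and $\OO = \Fq[[t]]$. By an
\emph{extension} of $F$ we mean a field $L \supseteq F$ with a henselian
real-valued absolute value extending that of $F$. Its completion is $\Lhat$.
Algebraic extensions and Hahn fields with rational exponents are examples.

Put $\wp(y) = y^p - y$, and write $u \equiv u'$ if $u - u'$ lies in the image
of $\wp$ on the field under discussion. This image is an $\FF_p$-subspace. We
have $u \equiv u^p$, and $u \equiv 0$ whenever $|u| < 1$ by Hensel's lemma. The
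latter fact implies $L \cap \wp(\Lhat) = \wp(L)$. Finally, set
\[
N = tF^p + t^2 F^p + \cdots + t^{p-1} F^p,
\]
so that $F = N \oplus F^p$.

The first lemma expresses an arbitrary clopen set by one additive condition on
one rational function.

\begin{lem} \label{clopen}
Let $U \subseteq \OO$ be clopen. There exist a power $r$ of $p$ and a
continuous additive map $\ell: F(t^{1/r}) \to \FF_p$ such that
\[
U = \left\{ x \in \OO : \ell\left( \frac{1}{1 - t^{1/r} x} \right) = 0 \right\}.
\]
\end{lem}
\begin{proof}
Polynomials are uniformly dense in the continuous functions from $\OO$ to $F$
\cite{kap}. Hence there is $g = \sum g_i X^i \in F[X]$ with $g(x) \in t\OO$ for
$x \in U$ and $g(x) \in 1 + t\OO$ for $x \in \OO \setminus U$. Choose
$r > \deg g$, and let $\lambda: F(t^{1/r}) \to F$ be the $F$-linear map sending
$t^{i/r}$ to $g_i$ for $0 \leq i < r$. For $x \in \OO$,
\[
\lambda\left( \frac{1}{1 - t^{1/r} x} \right)
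= \lambda\left( \frac{\sum_{i<r} t^{i/r} x^i}{1 - t x^r} \right)
= \frac{g(x)}{1 - t x^r} \in g(x) + t\OO.
\]
Now compose $\lambda$ with an additive map $F \to \FF_p$ which kills $t\OO$ and
sends $1$ to $1$.
\end{proof}

We will make this condition definable in two different ways, depending on
whether $\Lhat$ is perfect. In the perfect case, we realize $\ell$ by
Artin-Schreier classes. Kaplan, Scanlon and Wagner \cite{ksw} also prescribe
finitely many such classes at once; here we need a bound on the solution as
well.

\begin{lem} \label{perfect}
Let $L$ be a perfect extension of $F$ with $\wp(L) \neq L$. Let $r$ be a power
of $p$, put $s = t^{1/r}$, and let $\ell: \Fq[[s]] \to \FF_p$ be continuous and
additive. Then there exists $b \in L$ such that for all $z \in \Fq[[s]]$,
\[
bz \in \wp(L) \iff \ell(z) = 0.
\]
\end{lem}
\begin{proof}
We may assume $\ell \neq 0$. Pick $c \in L \setminus \wp(L)$. Since
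$c \equiv c^{1/p}$, we may assume $|c| < |s|^{-1}$. Choose $M$ such that $\ell$
kills $s^{M+1} \Fq[[s]]$, let $V$ be the $\Fq$-span of $1, s, \dots, s^M$, and
put $V_0 = V \cap \ker \ell$ and $\rho = |s|^M$.

Among the $z \in V$ with $\ell(z) = 1$, let $z_0$ have least absolute value.
For $w \in V_0$ we then have $|z_0 - w| \geq |z_0|$, and hence
$|z_0 - w| \geq |w|$. Also $|z_0 - w| \geq \rho$, because $z_0 - w$ is a
nonzero element of $V$. Since $V_0$ is a finite group, the polynomial
\[
P(Z) = c \prod_{w \in V_0} \frac{Z - w}{z_0 - w}
\]
is additive, say $P = \sum_j e_j Z^{p^j}$, and $P(z) = \ell(z) c$ for
$z \in V$. Each factor in the product has Gauss norm at most $1$ for the radius
$\rho$. Thus $|e_j| \rho^{p^j} \leq |c|$ for all $j$.

Put $b = \sum_j e_j^{1/p^j}$, so that $|b| < |s|^{-M-1}$. For $z \in V$ we have
$bz \equiv P(z) = \ell(z) c$. For $z \in s^{M+1} \Fq[[s]]$ we have $|bz| < 1$,
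so $bz \equiv 0$. By additivity, $bz \equiv \ell(z) c$ for all
$z \in \Fq[[s]]$.
\end{proof}

In the imperfect case, we use the fact that most elements are far from being
$p$-th powers. The next two lemmas do not require a finite residue field.

\begin{lem} \label{bounded}
Let $F = K((t))$ with $K$ perfect of characteristic $p$. Let $L$ be an
extension of $F$ of infinite degree such that $\Lhat$ is imperfect. For each
$r = p^n$, there exists $a \in L$ such that the group
\[
G = \{ w \in F : a^r w \in \wp(L) \}
\]
is bounded.
\end{lem}
\begin{proof}
Let $\|u\|$ be the distance from $u \in \Lhat$ to the closed subfield
$\Lhat^p$. This is a norm on the $\Lhat^p$-vector space $\Lhat/\Lhat^p$. If
$u = y^p - y$, then
\begin{equation} \label{near}
\|u\| \leq |y| \leq \max\{1, |u|^{1/p}\}.
\end{equation}

Suppose first that $t$ has a $p^m$-th root in $\Lhat$ for every $m$. Then
$F^{1/r} \subseteq \Lhat^p$. Take any $a \in L \setminus \Lhat^p$. For $w \in G$
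we have $a w^{1/r} \equiv a^r w \equiv 0$ in $\Lhat$, so (\ref{near}) gives
\[
\|a\| \, |w|^{1/r} \leq \max\{1, |a w^{1/r}|^{1/p}\}.
\]
This bounds $|w|$.

Otherwise $t^{1/p^m} \in \Lhat \setminus \Lhat^p$ for some $m \geq 0$. It
suffices to bound the $w \in K((t^{1/p^m}))$ with $a^r w \in \wp(\Lhat)$. After
renaming this field, we may therefore assume that $F \subseteq \Lhat$ and
$t \notin \Lhat^p$.

Applying $F = N \oplus F^p$ repeatedly, we write any $w \in F$ as
\[
w = w_0 + w_1^p + \cdots + w_n^{p^n}
\qquad (w_0, \dots, w_{n-1} \in N, \ w_n \in F).
\]
Then $a^r w$ is congruent to
\[
u_a(w_0, \dots, w_n) = a^{p^n} w_0 + a^{p^{n-1}} w_1 + \cdots + a w_n.
\]
The map $u_a$ is $F^p$-linear on the finite-dimensional space $N^n \oplus F$.
Suppose that it is injective modulo $\Lhat^p$. As $F^p$ is complete, there is
then a constant $C$ such that
\begin{equation} \label{below}
C^{-1} \max_j |w_j| \leq \|u_a\| \leq |u_a| \leq C \max_j |w_j|.
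\end{equation}
If $a^r w \equiv 0$, then (\ref{near}) and (\ref{below}) bound the $w_j$, and
hence $w$.

It remains to find $a \in L$ for which injectivity holds. By (\ref{below}),
injectivity survives small changes in $a$, so it is enough to find
$a \in \Lhat$. The extension $\Lhat/F$ is separable, because
$t \notin \Lhat^p$, and it has infinite degree. By Krasner's lemma, an infinite
separable algebraic extension of $F$ is never complete. Thus some
$\alpha \in \Lhat$ is transcendental over $F$. Put $a = \alpha^p + t$.

Let $D$ be a derivation of $\Lhat$ with $Dt = 1$. It kills $\Lhat^p$, maps $F$
into $F$, is injective on $N$, and satisfies $Da = 1$. If
$u_a(w_0, \dots, w_n) \in \Lhat^p$, then applying $D$ yields
\[
a^{p^n} Dw_0 + a^{p^{n-1}} Dw_1 + \cdots + a \, Dw_n + w_n = 0.
\]
Since $a$ is transcendental over $F$, we get $w_n = 0$ and $Dw_j = 0$ for all
$j$. Hence all of the $w_j$ vanish.
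\end{proof}

The idea of detecting powers of $p$ by comparing Artin-Schreier classes is due
to Pheidas \cite{phe}. In a pair it yields the powers of Frobenius themselves.

\begin{lem} \label{frob}
There is a formula $\Phi(z,y;a,a')$ in the language of pairs with the following
property. If $r$ is a power of $p$, and $a \in L$ is such that the group $G$ of
Lemma~\ref{bounded} is bounded, then for $z, y \in F$,
\[
\Phi(z,y;a,a^r) \iff y = z^r.
\]
\end{lem}
\begin{proof}
Let $R = \{(x,z) \in F^2 : a'x - az \in \wp(L)\}$, and let $\Phi$ assert that
the set
\[
\{ x_1 - y x_0 : (x_0, z_0) \in R \text{ and } (x_1, z z_0) \in R
\text{ for some } z_0 \in F \}
\]
is bounded. Take $a' = a^r$. Since $az \equiv a^r z^r$, the relation $R$ is then
given by $x - z^r \in G$. The displayed set is therefore
$(z^r - y) F^r + G + yG$, which is bounded exactly when $y = z^r$.
\end{proof}

The last lemma records what quantification over clopen sets can do.

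\begin{lem} \label{arith}
Suppose that in the pair $(L,F)$, every clopen subset of $\OO$ is defined by an
instance of one fixed formula. Then the theory of second-order arithmetic is
many-one reducible to the theory of $(L,F)$, and every closed subset of $F^n$
is definable with parameters.
\end{lem}
\begin{proof}
A subset of $\OO$ is clopen if and only if it is stable under translation by a
nonzero ideal. This is a first-order condition on the parameters, so we may
quantify over clopen sets.

For $u \in t\OO$, let $T_u = \{0, 1, u, u^2, \dots\}$. This is the intersection
of the clopen sets $U$ with $1 \in U$ and $uU \subseteq U$, since each
$T_u + t^m \OO$ is such a set. Thus $T_u$ is definable uniformly in $u$.
Identify $n \in \NN$ with $t^n$. Addition is then definable, and so is
divisibility, since for $m \geq 1$ we have $m \mid n$ if and only if
$t^n \in T_{t^m}$. Multiplication is definable from these through the identity
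$n^2 + n = \operatorname{lcm}(n, n+1)$.

The set of $x \in \OO$ whose coefficient of $t^n$ vanishes is the intersection
of the clopen $\Fq$-subspaces containing $t^i$ for all $i \neq n$. Hence the
coefficient of $t^n$ in $x$ is a definable function of $x$ and $n$. Every
subset of $\NN$ is the support of a series, so we have interpreted second-order
arithmetic. The construction works equally well with any uniformizer in place
of $t$, so the parameter $t$ can be quantified away.

Finally, the balls of $F^n$ can be coded by integers so that membership in a
ball is definable from the coefficients. A closed set is determined by the set
of balls that it misses, and that set is coded by one series.
\end{proof}

\section{The main result: pairs over $\Fq((t))$}

We first introduce the structure to which the well-behaved pairs reduce.

\begin{defn}
For a valued field $L$ with maximal ideal $\mathfrak{m}$, the \emph{leading
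term structure} is $\RV_L = L^\times/(1 + \mathfrak{m}) \cup \{0\}$, with
quotient map $\rv$. It carries multiplication, the comparison of valuations,
and the image under $\rv$ of the graph of addition. For a subfield $F$, we
write $(F, \RV_L)$ for the two-sorted structure formed by the field $F$, the
structure $\RV_L$, and the map $\rv: F \to \RV_L$.
\end{defn}

\begin{defn}
Nonzero elements $e_1, \dots, e_n \in L$ are \emph{orthogonal} over $F$ if
$|\sum c_i e_i| = \max |c_i e_i|$ for all $c_i \in F$. The pair $(L,F)$ is
\emph{separated} if every finite-dimensional $F$-subspace of $L$ has an
orthogonal basis.
\end{defn}

Being separated is expressed by a recursive set of first-order axioms. It holds
for all extensions of $\Fq((t))$, because that field is complete and discretely
valued.

\begin{thm} \label{thm:main}
Let $L$ be an extension of $F = \Fq((t))$ of infinite degree.
\begin{enumerate}
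\item
Suppose that $L$ has a finite separable extension of degree divisible by $p$.
Then the theory of $(L,F)$ is undecidable. In fact, second-order arithmetic is
many-one reducible to it, and every closed subset of $F^n$ is definable in
$(L,F)$ with parameters.
\item
Suppose that $L$ has no such extension, and that $L$ is either algebraic over
$F$ or perfect. Then the theories of $(L,F)$ and $(F,\RV_L)$ are Turing
equivalent.
\end{enumerate}
\end{thm}

For the second part we need the following known relative quantifier
elimination \cite{kuh1}, \cite[Appendix]{hh}. The references state it for
algebraically maximal Kaplansky fields, a class which includes the fields
below.

\begin{thm}[Kuhlmann] \label{thm:qe}
Let $M$ and $M'$ be henselian nontrivially valued fields of characteristic $p$,
of any rank, having no finite extension of degree divisible by $p$. Let
$\sigma$ consist of an isomorphism $\RV_M \to \RV_{M'}$ together with an
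embedding of a subfield of $M$ into $M'$, commuting with $\rv$. Then $\sigma$ is
a partial elementary map from $(M, \RV_M)$ to $(M', \RV_{M'})$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\
\begin{enumerate}
\item
We verify the hypothesis of Lemma~\ref{arith}. By Galois theory, some finite
extension $L_1$ of $L$ has a cyclic extension of degree $p$, so that
$\wp(L_1) \neq L_1$. The pair $(L_1, F)$ is interpretable in $(L,F)$ with
parameters, so we may assume $\wp(L) \neq L$. Let $U \subseteq \OO$ be clopen,
and choose $r$ and $\ell$ as in Lemma~\ref{clopen}.

Suppose that $\Lhat$ is perfect. Since $L \cap \wp(\Lhat) = \wp(L)$, we can
apply Lemma~\ref{perfect} to $\Lhat$. With $a = t^{1/r}$, it gives
$b \in \Lhat$ such that
\[
U = \{ x \in \OO : b/(1 - ax) \in \wp(\Lhat) \}.
\]
Replace $a$ and $b$ by sufficiently close elements of $L$. For every
$x \in \OO$, this changes $b/(1-ax)$ by an element of absolute value less than
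$1$. Hence $U$ is the set of $x \in \OO$ satisfying (\ref{formula}) in $L$.

Suppose instead that $\Lhat$ is imperfect. Let $\psi: F \to \FF_p$ send a series
to the trace of its constant coefficient. The kernel of $\psi$ is definable in
$F$, as was observed in \cite{bdl}; explicitly,
\[
\ker \psi = \wp(F) + N.
\]
Indeed, $\psi$ kills the right side. Conversely, the right side contains $t\OO$
and the constants of trace zero, and it contains each monomial with negative
exponent because $c t^{-pm} \equiv c^{1/p} t^{-m}$.

Every continuous additive map $F \to \FF_p$ has the form $y \mapsto \psi(by)$
with $b \in F$. Applying this to $y \mapsto \ell(y^{1/r})$, we obtain
\[
U = \{ x \in \OO : b/(1 - t x^r) \in \wp(F) + N \}.
\]
By Lemmas~\ref{bounded} and~\ref{frob}, the map $x \mapsto x^r$ is defined by an
instance of the formula $\Phi$, which does not depend on $r$. So in this case
too, one formula defines all of the sets $U$.

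\item
If $L$ is algebraic and imperfect, then it is separable over
$F^{1/p^m} \subseteq L$ for some $m$. Replacing $F$ by this isomorphic field
changes neither Turing degree: the two subfields are definable from each other,
and $\RV_L$ has no $p$-torsion. Thus we may assume that
\begin{itemize}
\item[(a)] $L$ is perfect, or
\item[(b)] every $t \in F \setminus F^p$ is a $p$-basis of $L$.
\end{itemize}

Let $T$ consist of the theory of $(F, \RV_L)$ together with axioms stating that
$L$ is henselian, that it has no separable extension of degree divisible by
$p$, that the pair is separated, and that the relevant one of (a) and (b)
holds. The added axioms are recursive, and $(F,\RV_L)$ is interpretable in the
pair. It therefore suffices to prove that $T$ is complete. We use a
back-and-forth argument of the kind applied to separated pairs in
\cite{bau, lel}.

Changing notation, let $(L,F)$ and $(L',F')$ be any two models of $T$. By
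absoluteness we may assume the continuum hypothesis, and take both to be
saturated of cardinality $\aleph_1$. There is then an isomorphism
$\sigma: (F,\RV_L) \to (F',\RV_{L'})$.

For $u \in L$ and $c \in L^\times$, the equation $y^p - c^{p-1} y = u$ has a
root in $L$, and this root tends to $u^{1/p}$ as $c \to 0$. So $L$ is dense in
its perfect closure $M$, and $\RV_M = \RV_L$. The same holds for $L'$ and its
perfect closure $M'$. Theorem~\ref{thm:qe} applies to $M$ and $M'$.

Fix $t \in F \setminus F^p$. Call a subfield $E$ of $L$ \emph{admissible} if
$E = F(A)$ for a countable set $A$ and, in case (b), $E = E^p(t)$. Define
admissible subfields of $L'$ in the same way, using $\sigma(t)$. The field $F$
is admissible, every countable subset of $L$ lies in an admissible field, and
countable increasing unions of admissible fields are admissible. By symmetry,
an isomorphism of pairs will result from the following claim.

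\emph{Let $E \subseteq E_1$ be admissible. Any extension of $\sigma$ to an
embedding $E \to L'$ commuting with $\rv$ extends to such an embedding of
$E_1$.}

Write $E = F(A)$ and $E_1 = E(y)$, where $y$ is a countable tuple, and let $Y$
be a corresponding tuple of variables. The ring $F[A][Y]$ is the union of a
countable chain of finite-dimensional $F$-subspaces. Since the pair is
separated, each of these subspaces has a basis whose nonzero values at $y$ are
orthogonal over $F$. As $f$ runs through all of these bases, consider the
countably many conditions
\begin{equation} \label{type}
\rv f^\sigma(Y) = \sigma(\rv f(y)).
\end{equation}

We check that any finitely many of them can be satisfied in $L'$; for this we
may take $y$ to be finite. In case (a), Theorem~\ref{thm:qe} gives a solution
directly. In case (b), the extension $E(y)/E$ is separable, since $E = E^p(t)$
and $t \notin L^p$. Thus if $V$ is the locus of $y$ over $E$, then projection
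onto some subset of the coordinates is \'etale on $V$ at $y$.
Theorem~\ref{thm:qe} gives a point of $V^\sigma(M')$ which satisfies our
conditions and at which the same projection is \'etale. The conditions with
right side $0$ hold on all of $V^\sigma$, and the others are open. By density
and the henselian implicit function theorem, we may move the point so that the
chosen coordinates lie in $L'$. The remaining coordinates are then both
separable and purely inseparable over $L'$, so they too lie in $L'$.

By saturation, some tuple $y'$ in $L'$ satisfies all of (\ref{type}). Whether a
family is orthogonal over $F$ can be read off in $(F, \RV_L)$ from its leading
terms, and so can the leading term of any $F$-linear combination of an
orthogonal family. Hence (\ref{type}) holds at $y'$ for every $f \in F[A][Y]$.
In particular $f^\sigma(y') = 0$ if and only if $f(y) = 0$, and so
$y \mapsto y'$ defines the required embedding. \qedhere
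\end{enumerate}
\end{proof}

\section{Variations}

We first apply the theorem to the standard fields of series.

\begin{cor}
The pair $(L, \Fq((t)))$ interprets second-order arithmetic when $L$ is any of
the following fields:
\begin{enumerate}
\item the perfect closure of $\Fq((t))$, or its completion;
\item the maximal unramified or maximal tamely ramified extension;
\item the Newton-Puiseux field $\bigcup_n \Fqbar((t^{1/n}))$;
\item the Hahn field $\Fq((t^\QQ))$.
\end{enumerate}
\end{cor}
\begin{proof}
In the first three cases $t^{-1} \notin \wp(L)$. In the last case, the residue
field has an extension of degree $p$.
\end{proof}

Enlarging the coefficient field of the Hahn field changes the outcome.

\begin{cor}
If $L$ is the separable closure of $F = \Fq((t))$, its algebraic closure, or
$\Fqbar((t^\QQ))$, then the theory of $(L,F)$ is Turing equivalent to that of
the valued field $F$.
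\end{cor}
\begin{proof}
By Theorem~\ref{thm:main}, it suffices to reduce the theory of $(F,\RV_L)$ to
that of $F$. The residue field of $L$ is $\Fqbar$ and the value group is $\QQ$.
Since $\Fqbar^\times$ is divisible, we can identify $\RV_L \setminus \{0\}$ with
$\Fqbar^\times \times \QQ$ in such a way that $\rv(t) = (1,1)$. On $F^\times$,
the map $\rv$ then records the leading coefficient and the valuation. The
leading coefficient is definable using $t$: it equals $\zeta$ exactly on the
union of the cosets $\zeta t^i (F^\times)^{q-1}$ for $0 \leq i < q-1$.

Split each rational number into its integer part, regarded as a value of $F$,
and its fractional part. This interprets $(F, \RV_L)$ in the disjoint union of
$(F,t)$, the field $\Fqbar$ and the ordered group $(\QQ, +, <, 1)$, with
constants for the elements of $\Fq$. The last two structures are decidable. The
constants in $F$ can be eliminated, because the tuple they form has a definable
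orbit under the automorphism group of $F$.
\end{proof}

The proof of Lemma~\ref{clopen} uses the compactness of $\OO$. For the
Newton-Puiseux field, however, undecidability holds over every perfect field of
coefficients.

\begin{thm}
Let $K$ be a perfect field of characteristic $p$, let $F = K((t))$, and let
$P = \bigcup_n K((t^{1/n}))$. Then the theory of $(P,F)$ is undecidable.
\end{thm}
\begin{proof}
Let $L$ be the union of the fields $K((t^{1/n}))$ with $n$ prime to $p$. Its
value group is not $p$-divisible, so $\Lhat$ is imperfect. As $P/L$ is purely
inseparable, we have $L \cap \wp(P) = \wp(L)$. Thus by Lemmas~\ref{bounded}
and~\ref{frob}, every power of the Frobenius map of $F$ is defined in $(P,F)$
by an instance of $\Phi$.

Consider those instances of $\Phi$ which define a field endomorphism $\varphi$
of $F$ such that $\varphi^{-1}(K[[t]]) = K[[t]]$ and $\varphi(x) - x \in \wp(F)$
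for all $x \in F$. They form a definable family containing the powers of
Frobenius. Let $v$ be the $t$-adic valuation. Each $\varphi$ in the family
multiplies $v$ by a positive integer, which we claim is a power of $p$.

Write $\varphi(t) = \tau^{p^k}$ with $\tau \notin F^p$, and suppose that
$e = v(\tau) > 1$. For each $m \geq 1$ we have $\tau^{-m} - t^{-m} = y^p - y$
for some $y \in F$, and then $v(y) = -me/p$. Differentiating with respect to
$t$ gives
\[
m \tau^{-m} (\tau'/\tau) - m t^{-m-1} = y'.
\]
For $m$ large and prime to $p$, the left side has valuation
$-me + v(\tau'/\tau)$, while the right side has valuation at least
$-me/p - 1$. This contradiction proves the claim.

It follows that the relation ``$n = p^k m$ for some $k \geq 0$'' is definable on
the value group $\ZZ$ of $F$. The theory of $\NN$ with addition and this
relation is undecidable \cite{phe}.
\end{proof}

\section{Desideratum: The Field Alone}

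One would like to remove the larger field from these results. In
Lemma~\ref{bounded}, its role is to supply the linear independence of
$1, a, a^p, \dots, a^{p^n}$ over $F$ for arbitrarily large $n$. The definable
subfields $F^{p^m}$ of $F$ have finite index, so each of them supplies such
independence only for bounded $n$. The proof of Theorem~\ref{thm:main} shows
that $\Fq((t))$ would be undecidable if a single formula with parameters
defined infinitely many powers of Frobenius in it. We know of no such formula.

A proof of decidability, on the other hand, could not place saturated models
inside fields of generalized power series while keeping $t$ as a uniformizer.

\begin{prop}
Let $F^*$ be an $\aleph_1$-saturated elementary extension of the valued field
$\Fq((t))$. Then $F^*$ admits no valued field embedding into a Hahn field, with
any coefficient field and any group of exponents $\Gamma$, for which
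$v(t) \notin p\Gamma$.
\end{prop}
\begin{proof}
Given $n$, choose integers $\delta_0 > \cdots > \delta_n$ with $\delta_j$
congruent to $p^j$ modulo $p^{j+1}$, and put $x = \sum_j t^{\delta_j}$. For each
$j$, the sum $\sum_{i>j} t^{\delta_i}$ is a $p^{j+1}$-th power, and subtracting
it from $x$ leaves an element of valuation $\delta_j$.

By saturation, there are $x, y_0, y_1, \dots \in F^*$ such that the values
$\delta_j = v(x - y_j^{p^{j+1}})$ decrease strictly and $\delta_j - p^j v(t)$ is
divisible by $p^{j+1}$. Under an embedding as in the statement, we would have
$\delta_j \notin p^{j+1}\Gamma$, while $y_j^{p^{j+1}}$ would be supported on
$p^{j+1}\Gamma$. Every $\delta_j$ would then lie in the support of $x$, which is
impossible because that support is well-ordered.
\end{proof}

\end{document}
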